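\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Map}{\mathrm{Map}}

\title{A classification of gauge groups over $S^3$-bundles over $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_{l,m}$ be the total space of an $S^3$-bundle over $S^4$ with Euler number $m$. For every classical group $G$ and every prime $p\geq5$ we classify the $p$-local homotopy types of the gauge groups of principal $G$-bundles over $M_{l,m}$. The complete invariant is the $p$-part of $\gcd(k,m,N_G)$, where $k$ is the characteristic class of the bundle and $N_G$ is the order of a Samelson product. We compute the odd part of $N_G$ in every rank, which also completes the odd-primary classification over $S^4$ for the classical groups. We show that $N_{SU(n)}$ is $n(n^2-1)$ or twice that, and that it is the latter if $n\equiv2\pmod4$. For $m=0$ the classification holds for all simply connected simple compact Lie groups, and we give an integral decomposition that corrects one of Membrillo-Solis.
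\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $G$ be a simply connected simple compact Lie group and let $P\to X$ be a principal $G$-bundle. The equivariant self-maps of $P$ covering the identity of $X$ form a topological group, the gauge group of $P$. We ask when two gauge groups have the same $p$-local homotopy type, for $X$ the total space of an $S^3$-bundle over $S^4$.

Only finitely many homotopy types occur over a finite complex \cite{CS}, but few complete lists are known, even over $S^4$. There the key number is the order $N_G$ of the Samelson product
$$\langle\epsilon,1_G\rangle:S^3\wedge G\to G,$$
where $\epsilon:S^3\to G$ is a homomorphism generating $\pi_3(G)$. It equals $12$, $24$, $120$, $40$ and $168$ for $SU(2)$, $SU(3)$, $SU(5)$, $Sp(2)$ and $G_2$ \cite{Ko,HK,Th2,Th1,Ka}. Most of its odd part is known for the other exceptional groups \cite{HKST}. In the infinite families the classification has been available only when the rank is small compared with $p$. For odd $p$, Theriault \cite{Th3} treated $SU(n)$ with $n\leq(p-1)^2+1$. Kishimoto and Kono \cite{KK}, building on \cite{KKT}, treated $Sp(n)$, $Spin(2n+1)$ and $Spin(2n+2)$ with $2n\leq(p-1)^2+1$.

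Regard $S^3$ as the unit quaternions. The bundle $\pi:M_{l,m}\to S^4$ is obtained by gluing two copies of $D^4\times S^3$ along $(x,y)\mapsto(x,\chi(x,y))$, where
$$\chi(x,y)=x^{l+m}yx^{-l},\qquad l\in\Z,\ m\geq0.$$
Up to homotopy $M_{l,m}=P^4(m)\cup e^7$, with $P^n(m)=S^{n-1}\cup_me^n$. Let $P_k\to S^4$ be the principal $G$-bundle glued along $(x,g)\mapsto(x,\epsilon(x)^kg)$. Write $\G^k(S^4)$ and $\G^k(M_{l,m})$ for the gauge groups of $P_k$ and $\pi^*P_k$. If $\pi_6(G)=0$, every principal $G$-bundle over $M_{l,m}$ is some $\pi^*P_k$, and $\pi^*P_k$ depends only on $k$ modulo $m$ \cite[Proposition 2.3]{MS}. By obstruction theory the same holds $p$-locally if $\pi_6(G)$ has no $p$-torsion, and so for every $G$ if $p\geq5$.

The study of $\G^k(M_{l,m})$ was begun by Membrillo-Solis \cite{MS}. Assuming $\pi_6(G)=0$, she stated a decomposition of $\G^k(M_{l,0})$ and, for $p\geq5$, a $p$-local decomposition of $\Omega\G^k(M_{l,m})$. Our main result is a classification of the gauge groups themselves.

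Write $v_p(a,b,\dots)$ for the $p$-adic valuation of $\gcd(a,b,\dots)$. Call a prime $p$ \emph{admissible} for $M_{l,m}$ in each of the following cases:
$$p\geq5;\qquad p=3\text{ and }3\mid 2l+m;\qquad p=2,\ m=0\text{ and }4\mid l.$$

\begin{theorem}\label{t:main}
Let $p$ be admissible for $M_{l,m}$. If $m\neq0$, assume that $G$ is classical and that $\pi_6(G)$ has no $p$-torsion. Then
$$\G^k(M_{l,m})\simeq_{(p)}\G^{k'}(M_{l,m})\quad\text{if and only if}\quad v_p(k,m,N_G)=v_p(k',m,N_G).$$
\end{theorem}

The condition on $\pi_6(G)$ only excludes $SU(2)$ and $SU(3)$ at $p=3$. Admissibility cannot be dropped (Remark \ref{r:three}). The next theorem makes the criterion explicit, with no restriction on the rank.

\begin{theorem}\label{t:order}
Let $n\geq2$.
\begin{enumerate}
\item $N_{SU(n)}$ is $n(n^2-1)$ or $2n(n^2-1)$. If $n\equiv2\pmod4$, it is $2n(n^2-1)$.
\item If $G$ is classical, then $N_G$ has the same odd part as the number $d_G$ below.
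\end{enumerate}
\begin{center}
\begin{tabular}{|c|ccc|}
\hline
$G$&$SU(n)$&$Sp(n)$, $Spin(2n+1)$&$Spin(2n+2)$\\
\hline
$d_G$&$n(n^2-1)$&$n(2n+1)$&$\mathrm{lcm}(3,n(2n+1))$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

For example, for all $l,m,n$ and all $p\geq5$, the $SU(n)$-gauge groups over $M_{l,m}$ fall into exactly $1+v_p(m,n(n^2-1))$ $p$-local homotopy types. It was known that $n(n^2-1)$ divides $N_{SU(n)}$ \cite{Bo,HK}. Part (1) shows that this lower bound is strict for infinitely many $n$; for instance $N_{SU(6)}=420$.

\begin{cor}\label{c:split}
Let $p\geq5$. If $v_p(k)\geq v_p(m,N_G)$, then
$$\G^k(M_{l,m})\simeq_{(p)}G\times\Map_*(P^4(m),G)\times\Omega^7G.$$
The converse holds if $G$ is classical or $m=0$.
\end{cor}

\begin{cor}\label{c:sphere}
For every $G$ and every prime $p$, we have $\G^k(S^4)\simeq_{(p)}\G^{k'}(S^4)$ if and only if $v_p(k,N_G)=v_p(k',N_G)$.
\end{cor}

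The ``if'' part of Corollary \ref{c:sphere} is due to Theriault \cite[Lemma 3.1]{Th1}. The converse was known at large primes \cite{KKT} and for particular groups. Together with Theorem \ref{t:order}, the corollary removes the rank hypotheses of \cite{Th3,KK} at odd primes. It also settles $SU(n)$ at all primes when $n\equiv2\pmod4$.

Our last theorem is integral. Let $\omega\in\pi_6(S^3)\cong\Z/12$ be the generator given by the commutator.

\begin{theorem}\label{t:dec}
For all $G$, $k$ and $l$ there is a homotopy equivalence
$$\G^k(M_{l,0})\simeq\G^k(S^4)\times F_{k,l},$$
where $F_{k,l}$ is the homotopy fibre of the map $\Omega^3G\to\Omega^6G$, $h\mapsto k\langle\epsilon,h\rangle-l(h\circ\omega)$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{MS} the second factor is stated to be $\Map_*(S^3\cup_{l\omega}e^7,G)\simeq F_{0,l}$ for every $k$. This is right when $N_G$ divides $k$, but false in general. The splitting in \cite[Theorem 1.3(2)]{MS} also fails in general. Counterexamples are given in Remarks \ref{r:three} and \ref{r:five}.
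\end{remark}

Some cases remain open. We do not decide the factor $2$ in Theorem \ref{t:order}(1) for $n\not\equiv2\pmod4$, and we do not compute the $2$-part of $N_G$ in the other families. For exceptional $G$ and $m\neq0$ we prove only the ``if'' part of Theorem \ref{t:main}, and we give no classification at inadmissible primes.

Sections \ref{s:stiefel} and \ref{s:order} prove Theorem \ref{t:order}. They use three classical tools: the intrinsic join and its relation to Samelson products \cite{Bo,Ja}, the stable retraction of a Stiefel manifold \cite{Ja,Cr}, and a version of Lundell's unstable Bott map \cite{Lu}. Bott maps were brought to this problem in \cite{Th3}, and stable splittings of Stiefel manifolds in \cite{CT}. The new step is a symmetry under $g\mapsto g^{-1}$, which replaces the low-rank hypothesis. Section \ref{s:dec} describes the gauge groups as homotopy pullbacks. Section \ref{s:count} tells them apart by counting maps from torsion complexes.

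\section{Maps between complex Stiefel manifolds}\label{s:stiefel}

We write $[X,Y]$ for based homotopy classes, $\{X,Y\}$ for stable classes and $V^+$ for a one-point compactification. The letter $\kappa$ denotes the collapse of a product of two spheres onto its top cell.

For $r\geq3$ let $W_r$ be the space of linear isometries $\C^2\to\C^r$, based at the inclusion $v_0$ of the last two coordinates. Define $q:U(r)\to W_r$ by $q(g)=gv_0$. Recall from \cite{Ja} that
$$W_r=R_r\cup e^{4r-4},\qquad R_r=\Sigma(\C P^{r-1}/\C P^{r-3})=S^{2r-3}\cup_{r\eta}e^{2r-1}.$$
Let $y_a\in H^{2a+1}(U(r))$ be the primitive generators, signed so that the tautological class in $K^{-1}(U(r))$ has Chern character $\sum y_a/a!$. Then $q^*$ identifies $H^*(W_r)$ with $\Lambda(y_{r-2},y_{r-1})$.

We need an explicit form of the stable retraction $W_r\to R_r$; compare \cite{Ja,Cr}. For isometries $v,v':A\to B$ of Hermitian spaces define
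$$\Delta(v,v'):(\R\times S(A))^+\to B^+,\qquad(s,a)\mapsto\begin{cases}|s|\,va&s\geq0,\\|s|\,v'a&s\leq0.\end{cases}$$
This is equivariant for the circle $\T$ acting by scalars. For a finite complex $Y$ with trivial action put
$$h_r(Y)=\operatorname*{colim}_k\,[\Sigma^kY\wedge(\R\times S(\C^2))^+,\Sigma^k(\C^r)^+]^{\T}.$$
This is the degree zero part of a cohomology theory. Since $\Delta(v_0,v_0)$ factors through a cone, the family $v\mapsto\Delta(v,v_0)$ defines a reduced class $\theta_r\in h_r(W_r)$.

\begin{lemma}\label{l:retract}
The restriction of $\theta_r$ to $R_r$ induces an isomorphism $\{Y,R_r\}\cong h_r(Y)$. Thus $\theta_r$ is a stable retraction $W_r\to R_r$. It induces a bijection $[Y,W_r]\to\{Y,R_r\}$ if $\dim Y\leq4r-8$.
\end{lemma}

\begin{proof}
The sphere $S(\C^2)$ has two free cells, $\T$ and $\T\times D^2$. So $h_r$ is represented by a spectrum $E$ lying in a cofibration $S^{2r-3}\to E\to S^{2r-1}$. The class $\theta_r$ maps the fibration $S^{2r-3}\to W_r\to S^{2r-1}$ to this sequence. On the base it is the suspension $S^{2r-1}\to\Omega S^{2r}$. On the fibre it is given by the map $S^{2r-3}\times D^2\to S^{2r-1}$, $(w,z)\mapsto(\sqrt{1-|z|^2}\,w,z)$, that is, by the double suspension. Both have degree $\pm1$, so $R_r\to E$ is a homology equivalence. The last assertion follows from cellular approximation and the Freudenthal theorem.
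\end{proof}

Call a map $f:Z\wedge W_r\to W_{r'}$ \emph{linear} if the stable map $\theta_{r'}f$ factors through $1\wedge\theta_r$. In the range of Lemma \ref{l:retract}, the linear maps form a subgroup isomorphic to $\{Z\wedge R_r,R_{r'}\}$.

Let $(T,T_0)$ be a finite CW pair, with the convention $T/\emptyset=T_+$. Let $L$ and $\zeta$ be Hermitian bundles over $T$ of ranks $1$ and $e$. Suppose we are given isometric bundle maps
$$i:\C^2\to(\C^2\otimes L)\oplus\zeta,\qquad j:(\C^r\otimes L)\oplus\zeta\xrightarrow{\cong}\C^{r+e},$$
such that $j(v_0\oplus1)i=v_0$ and $i$ lands in $\zeta$ over $T_0$. Here and below we abbreviate $v\otimes1_L$ to $v$. Define
\begin{align*}
\phi&:T/T_0\wedge W_r\to W_{r+e},&\phi(t,v)&=j_t(v\oplus1)i_t,\\
\Phi&:T_+\wedge U(r)\to U(r+e),&\Phi(t,g)&=j_t(g\oplus1)j_t^{-1}.
\end{align*}
Then $q\Phi(t,g)=\phi(t,qg)$.

\begin{lemma}\label{l:linear}
The map $\phi$ is linear.
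\end{lemma}

\begin{proof}
Put $A=\C^2\otimes L$. We define $\Theta:h_r(Y)\to h_{r+e}(T/T_0\wedge Y)$. Given a representing $\T$-map, apply $S(L)\times_\T-$. As $\T$ is abelian, the result is a fibrewise $\T$-map over $T$ from $Y\wedge(\R\times S(A))^+$ to $(\C^r\otimes L)^+$, up to trivial suspensions. Smash it with $\zeta^+$, follow it by $j$, and precede it by $i$ and the collapse
\begin{equation}\label{e:collapse}
S(A\oplus\zeta)_+\to S(A)_+\wedge\zeta^+,\qquad(a,z)\mapsto(a/|a|,z/|a|).
\end{equation}
The composite is constant over $T_0$. The operation $\Theta$ is natural for stable maps of $Y$, so it is induced by a stable map $T/T_0\wedge R_r\to R_{r+e}$. It remains to show that $\phi^*\theta_{r+e}=\Theta(\theta_r)$.

The left side is represented by $j\,\Delta(v\oplus1,v_0\oplus1)\,i$. Let $v_s$ be $v$ for $s\geq0$ and $v_0$ for $s<0$. For $(a,z)\in S(A\oplus\zeta)$ and $0\leq\lambda\leq1$ put
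$$H_\lambda(s,a,z)=\frac{\big(|s|\,v_sa,\ (\lambda|s|+1-\lambda)z\big)}{\lambda+(1-\lambda)|a|}.$$
Its norm is at least $|s|/2$, and tends to $\infty$ uniformly as $(\lambda,a)\to(0,0)$. So $jH_\lambda i$ is a $\T$-homotopy of maps between the compactifications, and it joins the two representatives.

Over $T_0$ we have $a=0$, and there the homotopy is independent of $v$. Hence the two classes agree on the space $Z$ obtained from $T\times W_r$ by collapsing each $\{t\}\times W_r$ with $t\in T_0$. Now $T\times\{v_0\}$ is a retract of $Z$ with quotient $T/T_0\wedge W_r$. So they agree on this quotient.
\end{proof}

We apply this with $T=(S^2)^e$ and $T_0=\emptyset$, for $e=1,2$. Let $L$ be the tensor product of the Hopf bundles, and let $z=c_1(L)$. As $\dim T=2e$, there is a bundle $\zeta$ of rank $e$ with $(\C^r\otimes L)\oplus\zeta$ stably trivial. The map $i$ exists because $W_{e+2}$ is $2e$-connected. The complement of $(v_0\oplus1)i$ is stably trivial of rank $r>e$, hence trivial, so $j$ exists too. We call the resulting $\phi$ and $\Phi$ the \emph{Bott maps}. By construction $\Phi$ represents $L$ times the tautological class in $K^{-1}$. Taking Chern characters gives
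\begin{equation}\label{e:bott}
\Phi^*y_a=y_a+a\,z\,y_{a-1}+\tbinom a2z^2y_{a-2}.
\end{equation}

\section{Orders of Samelson products}\label{s:order}

For a based map $a:X\to G$ write $\partial a=\langle\epsilon,a\rangle\in[S^3\wedge X,G]$. It is given by the commutator $\epsilon a\epsilon^{-1}a^{-1}$, and it satisfies
\begin{equation}\label{e:crossed}
\partial(ab)=\partial a+a\cdot\partial b,
\end{equation}
where $[X,G]$ acts by pointwise conjugation. We use the same notation for $U(n)$.

\subsection{Upper bounds}
Fix $n\geq3$. For a based complex $T$ let $\V(T)=[T\wedge U(n)_+,BU(n)]$. Its elements are rank $n$ bundles over $T\times U(n)$ with a trivialisation over $*\times U(n)$. An element is zero as soon as its underlying bundle is trivial, since an automorphism over $*\times U(n)$ extends over the product.

Define $\sigma:\V(T)\to\V(T)$ by pulling back along $g\mapsto g^{-1}$ and then composing the trivialisation at $(*,g)$ with $g$. This is natural in $T$. Clutching identifies $\V(S^4)$ with $\pi_3\Map(U(n),U(n))$, which contains $[S^3\wedge U(n),U(n)]$ as a summand. There $\sigma$ is the homomorphism
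\begin{equation}\label{e:sigma}
(\sigma y)(x,g)=g\,y(x,g^{-1})\,g^{-1}.
\end{equation}
Since $g[\epsilon,g^{-1}]g^{-1}=[\epsilon,g]^{-1}$, we have
\begin{equation}\label{e:odd}
\sigma\langle\epsilon,1\rangle=-\langle\epsilon,1\rangle.
\end{equation}
We shall show that a certain multiple of $\langle\epsilon,1\rangle$ is also fixed by $\sigma$.

A map $f:T\wedge W_n\to W_{n+2}$ determines an element $\E(f)\in\V(T)$, whose fibre at $(t,g)$ is the orthogonal complement of $f(t,qg)$. For $T=S^4$ this assignment is additive. In that case the \emph{degrees} of $f$ are the integers $(a,b)$ with $f^*y_n=a\,u\,y_{n-2}$ and $f^*y_{n+1}=b\,u\,y_{n-1}$, where $u$ generates $H^4(S^4)$.

The map in the next lemma is the intrinsic join. Apart from linearity, the lemma goes back to Bott \cite{Bo} and James \cite{Ja}.

\begin{lemma}\label{l:join}
There is a linear map $J:S^4\wedge W_n\to W_{n+2}$ of degrees $(\pm1,\pm1)$ with $\E(J)=\pm\langle\epsilon,1\rangle$.
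\end{lemma}

\begin{proof}
Regard the quaternions as endomorphisms of $\C^2$, so that $S^3=SU(2)$. Apply Lemma \ref{l:linear} to $(T,T_0)=(D^4,S^3)$, with $L=\C$, $\zeta=\C^2$ and $i_x=(\sqrt{1-|x|^2},x)$. A suitable $j$ exists because $D^4$ is contractible, and we may take $j_1=1$. Let $J=\phi$.

The composite of $i$ with \eqref{e:collapse} is $(x,a)\mapsto(a,xa/\sqrt{1-|x|^2})$. For each unit vector $a$ this gives a homeomorphism $D^4/S^3\to(\C^2)^+$. So on each free cell of $S(\C^2)$ the operation $\Theta$ is a suspension isomorphism. Hence $\Theta$ is an isomorphism, and the degrees are $\pm1$.

For $x\in S^3$ we have $j_x=\lambda(x)\oplus x^{-1}$ with $\lambda(x)\in U(n)$. As $j$ extends over $D^4$, the map $\lambda$ generates $\pi_3(U(n))$. The map $\Phi(x,g)(g^{-1}\oplus1)$ lifts $J(x,qg)$, so it trivialises $\E(J)$ over $D^4\times U(n)$. Its boundary value is the commutator $[\lambda(x),g]$.
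\end{proof}

Identify the unit sphere of $\C^{n-1}\oplus\C$ with $(\C^{n-1}\oplus\R)^+$ by the $U(n-1)$-equivariant homeomorphism
$$(b,d)\mapsto(\xi,s)=\Big(\frac b{1-d},\ \mathrm{Im}\,\frac{1+d}{1-d}\Big).$$
In the same way $S^{2n+1}=(\C^n\oplus\R)^+=(\C^{n-1}\oplus\R^3)^+$. A based map $\gamma:T\to\Omega S^3$ then gives a map
$$\hat\gamma:T\wedge W_n\to T\wedge S^{2n-1}\to S^{2n+1}=U(n+1)/U(n)\subset W_{n+2}.$$
The first arrow takes the last vector of a frame, and the second is $(t,\xi,s)\mapsto(\xi,\gamma(t)(s))$. By the proof of Lemma \ref{l:retract}, the projection $W_n\to S^{2n-1}$ factors stably through $\theta_n$. So $\hat\gamma$ is linear. Let $-\gamma$ be obtained from $\gamma$ by reversing loops.

\begin{lemma}\label{l:reflect}
In $\V(T)$ we have $\sigma\E(\hat\gamma)=\E(\widehat{-\gamma})$.
\end{lemma}

\begin{proof}
Let $g=\left(\begin{smallmatrix}A&b\\c&d\end{smallmatrix}\right)\in U(n)$ with $d\in\C\setminus\{1\}$. Let $(\xi(g),s(g))$ be the coordinates of its last column, and put
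$$h(g)=A+b(1-d)^{-1}c.$$
For $a\in\C^{n-1}$ and $w=ca/(1-d)$ we have $g(a,w)=(h(g)a,w)$. Hence $h(g)\in U(n-1)$. The identities $Ac^*=-b\bar d$ and $cc^*=1-|d|^2$ give $h(g)c^*=b(1-\bar d)/(1-d)$. The last column of $g^{-1}$ is $(c^*,\bar d)$, so
\begin{equation}\label{e:cayley}
h(g)\,\xi(g^{-1})=\xi(g),\qquad s(g^{-1})=-s(g).
\end{equation}

Let $K$ be the set of $g$ with $|\xi(g)|^2+s(g)^2\leq1$. It is invariant under inversion. The matrix $g(h(g)\oplus1)^{-1}$ is unchanged when $g$ is multiplied on the right by an element of $U(n-1)$. So on $K$ it is a function of the last column $ge_n$, which ranges over a disc. Extend this function to a nullhomotopic map $\mu:S^{2n-1}\to U(n)$. Then $\tilde h(g)=\mu(ge_n)^{-1}g$ defines a self-map of $U(n)$ that is homotopic to the identity and equals $h\oplus1$ on $K$.

Change $\hat\gamma$ by a homotopy, inserting a radial self-map of $(\C^{n-1}\oplus\R)^+$ that sends the complement of the unit ball to $\infty$. The fibre of $\E(\hat\gamma)$ at $(t,g)$ is then the complement in $\C^{n+1}$ of a unit vector $w_\gamma(t,g)$, which equals $e_{n+1}$ if $g\notin K$ or $t=*$. By \eqref{e:cayley},
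$$(\tilde h(g)\oplus1)\,w_\gamma(t,g^{-1})=w_{-\gamma}(t,g)\qquad\text{for all }t,g.$$
Thus $\tilde h\oplus1$ is an isomorphism from the pullback of $\E(\hat\gamma)$ along inversion to $\E(\widehat{-\gamma})$. Over $*\times U(n)$ it is $\tilde h$, which is homotopic to $g\mapsto g$.
\end{proof}

For a map $f$ into $W_{n+2}$, let $\bar f$ be $f$ followed by complex conjugation. Conjugation multiplies $y_a$ by $(-1)^{a+1}$, and $\E(\bar f)$ is the conjugate bundle of $\E(f)$. In the range of Lemma \ref{l:retract} the map $f$ compresses into $R_{n+2}$, so $\bar f$ is linear if $f$ is.

\begin{proposition}\label{p:even}
Let $f:S^4\wedge W_n\to W_{n+2}$ be linear, of degrees $\big(a\,n(n-1),\ b\,n(n+1)\big)$ with $a\equiv b\pmod2$. Then $\sigma\E(f)=\E(f)$.
\end{proposition}

\begin{proof}
Let $T=S^2\times S^2$ and let $\phi:T_+\wedge W_n\to W_{n+2}$ be the Bott map. Its source has dimension $4n$, so Lemma \ref{l:retract} applies. By Lemma \ref{l:linear} we may regard $\phi$ as an element of
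$$\{T_+\wedge R_n,R_{n+2}\}\cong\{R_n,R_{n+2}\}\oplus\{\Sigma^2R_n,R_{n+2}\}^{2}\oplus\{\Sigma^4R_n,R_{n+2}\}.$$
The first group is zero, and $\{\Sigma^2R_n,R_{n+2}\}\cong\Z$ is detected by $y_n$. By \eqref{e:bott}, with $z=z_1+z_2$,
$$\phi^*y_n=n\,z\,y_{n-1}+n(n-1)z_1z_2\,y_{n-2},\qquad\phi^*y_{n+1}=n(n+1)z_1z_2\,y_{n-1}.$$
Let $\gamma_0$ be $n$ times a suitable generator of $\pi_2(\Omega S^3)$, and let $\gamma=\gamma_0\,\mathrm{pr}_1+\gamma_0\,\mathrm{pr}_2:T\to\Omega S^3$. Then
$$\phi=\hat\gamma+D\circ(\kappa\wedge1),$$
where $D:S^4\wedge W_n\to W_{n+2}$ is linear of degrees $(n(n-1),n(n+1))$.

This sum is realised by the coaction $T\to T\vee S^4$. The bundle determined by $\phi$ is trivial, because $\phi(t,qg)$ lifts to $\Phi(t,g)$. Therefore
\begin{equation}\label{e:relation}
\E(\hat\gamma)=\kappa^*(-\E(D))\quad\text{in }\V(T).
\end{equation}
Let $\nu$ be a self-map of $S^2$ of degree $-1$. As $\Omega S^3$ is homotopy commutative, $-\gamma\simeq\gamma\circ(\nu\times\nu)$. Also $\kappa\circ(\nu\times\nu)\simeq\kappa$. So \eqref{e:relation} gives $\E(\widehat{-\gamma})=\E(\hat\gamma)$, and by Lemma \ref{l:reflect} this element is fixed by $\sigma$. The map $\kappa^*:\V(S^4)\to\V(T)$ is injective, since the attaching map of the top cell of $T$ suspends trivially. Hence $\sigma\E(D)=\E(D)$.

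Conjugation restricts to a map of degree $\pm1$ on $S^{2n+1}$. So $\bar\phi=\widehat{\pm\gamma}+\bar D\circ(\kappa\wedge1)$. The bundle determined by $\bar\phi$ is again trivial, and the same argument gives $\sigma\E(\bar D)=\E(\bar D)$.

The degrees of $\bar D$ are $\pm(n(n-1),-n(n+1))$. So $f$ differs from an integral combination of $D$ and $\bar D$ by a linear map of degrees $(0,0)$. From the cell structures, such a map is a multiple of the composite
$$\Sigma^4R_n\to S^{2n+3}\xrightarrow{\eta^2}S^{2n+1}\to R_{n+2}.$$
It is therefore $\hat\delta$ for some $\delta\in\pi_4(\Omega S^3)\cong\Z/2$. As $-\delta=\delta$, Lemma \ref{l:reflect} shows that $\E(\hat\delta)$ is fixed by $\sigma$ too.
\end{proof}

We use the following theorem of Harris \cite{Ha}: at an odd prime, the standard homomorphisms $Sp(n)\to SU(2n)$ and $Spin(2n+1)\to SU(2n+1)$ have left homotopy inverses.

\begin{proposition}\label{p:upper}
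The order $N_{SU(n)}$ divides $2n(n^2-1)$. For $G$ classical and $p$ odd, $v_p(N_G)\leq v_p(d_G)$.
\end{proposition}

\begin{proof}
The case $SU(2)$ follows from $\pi_6(S^3)\cong\Z/12$. For $n\geq3$, Proposition \ref{p:even} applies to $n(n^2-1)J$, with $a=\pm(n+1)$ and $b=\pm(n-1)$. So $n(n^2-1)\langle\epsilon,1\rangle$ is fixed by $\sigma$. By \eqref{e:odd} it is killed by $2$. Restricting from $U(n)$ to $SU(n)$ proves the first claim.

Let $G$ be $Sp(n)$ or $Spin(2n+1)$, and let $i:G\to U(r)$ be the standard representation, with $r=2n$ or $2n+1$. We use the constructions above for $U(r)$. Of the two classes $y_r$ and $y_{r+1}$, conjugation fixes $y_{2n+1}$ and negates the other. So $J+\bar J$ has degree $\pm2$ on $y_{2n+1}$ and degree $0$ on the other class. In both cases Proposition \ref{p:even} applies to $2n(2n+1)(J+\bar J)$.

We have $\bar\epsilon\simeq\epsilon$ and $\bar\imath\simeq i$. So $\E(J)$ and $\E(\bar J)$ have the same restriction $\pm\langle\epsilon,i\rangle$ to $G$. Formula \eqref{e:sigma} is compatible with restriction along a homomorphism. Hence $4n(2n+1)\langle\epsilon,i\rangle$ is both fixed and negated by $\sigma$, and $8n(2n+1)\langle\epsilon,i\rangle=0$. The map $i$ has degree $\pm1$ or $\pm2$ on $\pi_3$, so the claim follows from the theorem of Harris.

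Finally let $G=Spin(2n+2)$. Let $\tau:S^{2n+1}\to G$ be the clutching map of the tangent bundle of $S^{2n+2}$. It sends $w$ to the product of the reflections in $w$ and in the base point. Thus $\epsilon(x)\tau(w)\epsilon(x)^{-1}=\tau(\epsilon(x)w)$, where we take $\epsilon$ in $Spin(2n+1)$. Since $\pi_3(\Omega^{2n+1}S^{2n+1})\cong\Z/24$, we get $24\,\partial\tau=0$. The projection of $\tau$ to $S^{2n+1}$ has degree $2$. So at odd primes multiplication gives an equivalence $S^{2n+1}\times Spin(2n+1)\to G$. The claim now follows from \eqref{e:crossed} and the previous case.
\end{proof}

\subsection{Lower bounds}
A \emph{test complex} at $p$ is a finite connected complex whose reduced integral homology is a finite $p$-group. The next lemma is a version modulo $m$ of the Chern class bounds in \cite{Bo,HK,KK}.

\begin{lemma}\label{l:lower}
Let $G$ be classical, $p$ odd and $v_p(k)<v_p(m,d_G)$. Then there are a test complex $A$ and $a\in[\Sigma A,G]$ with $k\,\partial a\notin m[\Sigma^4A,G]$.
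\end{lemma}

\begin{proof}
Suppose that $k\,\partial a$ is divisible by $m$. Then its composite with the pinch map $P^3(m)\wedge\Sigma A\to S^3\wedge\Sigma A$ is null. This composite is adjoint to a Whitehead product. So there is a $G$-bundle over $B=P^4(m)\times\Sigma^2A$ that restricts to the pullback of $P_k$ on the first factor, and to the bundle clutched by $a$ on the second. We choose $a$ so that no such bundle exists.

For $SU(n)$ take $t\in\{n-1,n\}$ with $v_p(t(t+1))=v_p(d_G)$; then $t\geq2$. For the other groups take $t=2n$. Assume first that $v_p(k)<v_p(m,t(t+1))$. Choose $s>v_p(k)$, and let $A$ be the $(2t-2)$-skeleton of the infinite lens space $B\Z/p^s$. It has no odd-dimensional integral cohomology. Consider the standard map
$$\Sigma A\to\Sigma\C P^{t-1}\to SU(t).$$
Define $a$ by following this with the inclusion into $SU(n)$, or with the retraction of Harris onto $Sp(n)$ or $Spin(2n+1)\subset Spin(2n+2)$. Localising the target does not change the set of maps from $\Sigma A$, so $a$ is defined integrally.

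Let $V$ be the complex vector bundle over $B$ given by the standard representation, and let $E$ be its restriction to $\Sigma^2A$. The retractions preserve $y_{t-1}$ modulo decomposables. So $c_t(E)$ generates $H^{2t}(\Sigma^2A)\cong\Z/p^s$. On $P^4(m)$ we have $c(V)=1\pm\lambda ku$, where $\lambda\in\{1,2\}$ and $u$ generates $H^4$.

Since $\tilde K^{-1}(A)=0$, the component of $V$ in $\tilde K(P^4(m)\wedge\Sigma^2A)$ comes from $S^4\wedge\Sigma^2A$. So it is $\beta^2x$, where $\beta$ is the Bott class and $x\in\tilde K(\Sigma^2A)$. On any suspension $c_{t+2}(\beta^2x)=\pm t(t+1)u\,c_t(x)$, as the Chern character shows in the universal case $\Sigma U$. Hence
$$c_{t+2}(V)=\pm\lambda k\,u\,c_t(E)\pm t(t+1)u\,c_t(x)\ \in H^{2t+4}(B)\cong\Z/\gcd(m,p^s).$$
This is nonzero by our assumption on $k$. But $V$ has rank less than $t+2$ unless $G=Spin(2n+2)$. In that case $c_{t+2}(V)=\pm e^2$, where $e$ is the Euler class. The class $e$ comes from the suspension $P^4(m)_+\wedge\Sigma^2A$, so $e^2=0$. In all cases we have a contradiction.

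There remains the case $G=Spin(2n+2)$, $p=3$, $3\mid m$ and $3\nmid k$. Take $A=P^{2n}(3)$, and let $a$ be the pinch map followed by $\tau$. The mod $3$ Euler class $e$ is nonzero. For dimensional reasons it is pulled back from $\Sigma^2A$, so $\mathcal P^1e=0$. But Wu's formula gives $\mathcal P^1e=p_1e=\pm2k\,u\,e\neq0$.
\end{proof}

\begin{lemma}\label{l:two}
If $n\equiv2\pmod4$, then $n(n^2-1)\langle\epsilon,1_{SU(n)}\rangle\neq0$.
\end{lemma}

\begin{proof}
For $n=2$ this says that $6\omega\neq0$. Let $n\geq6$, $N=n(n^2-1)$ and $X=\Sigma\C P^{n-1}\subset SU(n)$. Suppose that $N\langle\epsilon,1\rangle=0$. By Lemma \ref{l:join}, the map $f:\Sigma^4X\to W_{n+2}$ induced by $NJ$ lifts to $U(n+2)$.

The groups $[\Sigma^2X,U(n+1)]$ and $[\Sigma^4X,U(n+2)]$ are $K$-groups, for dimensional reasons. By Bott periodicity the lift is $\beta a$ for some $a:\Sigma^2X\to U(n+1)$. That is, it is the restriction of $\Phi\circ(1\wedge a)$ to the summand $\Sigma^4X$ of $S^2_+\wedge\Sigma^2X$, where $\Phi$ is the Bott map over $S^2$. Project to $W_{n+2}$ and compress $qa$ into $R_{n+1}$. We find that $f$ factors stably as
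$$\Sigma^4X\xrightarrow{f_1}\Sigma^2R_{n+1}\xrightarrow{f_2}R_{n+2}.$$
By \eqref{e:bott}, $f_2$ has degree $n$ on the bottom cell and $n+1$ on the top cell. So $f_1$ has degree $\pm n(n-1)$ on the top cell.

We have $R_n=X/\Sigma\C P^{n-3}$, and both targets are $2n$-connected. So we may replace $\Sigma^4X$ by $\Sigma^4R_n$. As $n$ is even, the factorisation becomes
$$S^{2n+1}\vee S^{2n+3}\xrightarrow{f_1}S^{2n+1}\cup_\eta e^{2n+3}\xrightarrow{f_2}S^{2n+1}\vee S^{2n+3}.$$
Its component $S^{2n+3}\to S^{2n+1}$ lies in the Toda bracket $\langle n,\eta,\pm n(n-1)\rangle$. Both integers are twice an odd number, and $\langle2,\eta,2\rangle=\{\eta^2\}$ \cite{To}. So this component is $\eta^2$. But it is also $N$ times an element of $\pi_2^s\cong\Z/2$, and $N$ is even. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
By \cite{Bo,HK}, $n(n^2-1)$ divides $N_{SU(n)}$; see also \cite[Lemma 2.1]{CT}. So (1) follows from Proposition \ref{p:upper} and Lemma \ref{l:two}. Part (2) follows from Proposition \ref{p:upper} and the case $m=0$ of Lemma \ref{l:lower}.
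\end{proof}

\section{Homotopy decompositions over $M_{l,m}$}\label{s:dec}

A gauge transformation of $\pi^*P_k$ is a pair of maps $f_1,f_2:D^4\times S^3\to G$ such that
$$f_2(x,\chi(x,y))=\epsilon(x)^kf_1(x,y)\epsilon(x)^{-k}\qquad\text{for }x\in S^3.$$
Hence $\G^k(M_{l,m})$ is the homotopy pullback of the homomorphisms
\begin{equation}\label{e:pullback}
\Map(S^3,G)\xrightarrow{\ \alpha_k\ }\Map(S^3\times S^3,G)\xleftarrow{\ \chi^*\ }\Map(S^3,G),
\end{equation}
where $\alpha_k(h)(x,y)=\epsilon(x)^kh(y)\epsilon(x)^{-k}$. As in \cite{MS}, the localisation of a gauge group over $X$ means the loop space of the corresponding component of $\Map(X,BG_{(p)})$. It is given by \eqref{e:pullback} with $G$ replaced by a topological group model of $G_{(p)}$.

\begin{proof}[Proof of Theorem \ref{t:dec}]
For $m=0$ the points with $y=1$ form a section of $\pi$. Restriction to it is a homomorphism $\G^k(M_{l,0})\to\G^k(S^4)$, split by $\pi^*$. So $\G^k(M_{l,0})$ is homeomorphic to the product of $\G^k(S^4)$ and the kernel. The kernel is the homotopy pullback of
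$$\alpha_k,\ \chi^*:\Omega^3G\to\Map_*(S^3_+\wedge S^3,G)\cong\Omega^6G\times\Omega^3G,$$
where the homeomorphism sends $f$ to $(f(x,y)f(1,y)^{-1},f(1,y))$.

In these coordinates $\alpha_k\simeq(k\langle\epsilon,-\rangle,1)$. We have $\chi(x,y)=[x^l,y]\,y$. Since $S^3_+\wedge S^3$ is a suspension, this pointwise product is homotopic to the suspension sum of $l\omega\circ\kappa$ and the projection $y$. So $\chi^*\simeq(l\omega^*,1)$. The homotopy pullback is therefore the homotopy equaliser of $k\langle\epsilon,-\rangle$ and $l\omega^*$, which is $F_{k,l}$.
\end{proof}

\begin{remark}\label{r:three}
Let $G=SU(4)$, and let $b$ generate $\pi_5(G)\cong\Z$. The evaluation fibration gives $\pi_1(\G^k(S^4))\cong\Z$. As $\pi_4(G)=0$, the group $\pi_1(F_{k,l})$ is the quotient of $\pi_8(G)\cong\Z/24$ by $k\langle\epsilon,b\rangle\pm l(b\circ\Sigma^2\omega)$, for a fixed sign. By \cite{Bo}, $\langle\epsilon,b\rangle$ has order $12$. Thus
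$$\pi_1(\G^1(S^3\times S^4))\cong\Z\oplus\Z/2,$$
whereas \cite[Theorem 1.1]{MS} would give $\Z\oplus\Z/24$.

Moreover $b\circ\Sigma^2\omega$ is nonzero at $3$, since $SU(4)\simeq_{(3)}Sp(2)\times S^5$. So exactly one of $\G^{1}(M_{1,0})$ and $\G^{-1}(M_{1,0})$ has $3$-torsion in its fundamental group. Hence Theorem \ref{t:main} fails for $M_{1,0}$ at the inadmissible prime $3$.
\end{remark}

For an integer $u$, let $u$ also denote the $u$-th power map of $S^3$.

\begin{lemma}\label{l:power}
We have $(u\times u)^*\alpha_k=\alpha_{uk}u^*$. If $p$ is admissible, then $\chi\circ(u\times u)$ and $u\circ\chi$ are $p$-locally homotopic.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, work in the group $[S^3\times S^3,S^3]$. The commutator $w=\omega\circ\kappa$ of the projections $x$ and $y$ is central of order $12$, and $\chi=x^myw^l$. Therefore
$$\chi\circ(u\times u)=x^{mu}y^uw^{lu^2},\qquad u\circ\chi=x^{mu}y^uw^{lu-m\binom u2}.$$
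These differ by $w^{(2l+m)\binom u2}$, which is trivial at an admissible prime.
\end{proof}

\begin{proposition}\label{p:if}
Let $G$ be any simply connected simple compact Lie group and let $p$ be admissible. If $m\neq0$, assume that $\pi_6(G)$ has no $p$-torsion. Then $\G^k(M_{l,m})\simeq_{(p)}\G^{p^v}(M_{l,m})$, where $v=v_p(k,m,N_G)$.
\end{proposition}

\begin{proof}
The $p$-local homotopy type is unchanged by each of three operations on $k$.
\begin{enumerate}
\item Adding $m$. This does not change the map $M_{l,m}\to BG_{(p)}$.
\item Adding $N_G$. The map $(x,g)\mapsto\epsilon(x)^kg\epsilon(x)^{-k}=[\epsilon(x)^k,g]\,g$ depends up to homotopy only on $k\langle\epsilon,1_G\rangle$. Hence so does $\alpha_k$.
\item Multiplying by an integer $u$ prime to $p$. By Lemma \ref{l:power}, the $p$-local equivalences $u^*$ and $(u\times u)^*$ carry \eqref{e:pullback} for $k$ to \eqref{e:pullback} for $uk$, up to homotopy.
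\end{enumerate}
If $v_p(k)=v$, apply (3). Otherwise $v=v_p(m,N_G)<v_p(k)$. Then (1) and (2) allow us to replace $k$ by $k+\gcd(m,N_G)$, which has valuation $v$, and (3) applies again.
\end{proof}

\section{Counting homotopy types}\label{s:count}

Let $A$ be a test complex at $p$. The topological group $H=\Map_*(A,G)$ has homotopy groups $\Gamma_j=[\Sigma^jA,G]$, which are finite $p$-groups. The maps $\partial:\Gamma_j\to\Gamma_{j+3}$ are additive for $j\geq1$. Put
$$\nu_k(A)=\big|[A,\G^k(M_{l,m})]\big|.$$
Localising the target at $p$ does not change this set. So $\nu_k(A)$ is an invariant of the $p$-local homotopy type of $\G^k(M_{l,m})$.

\begin{lemma}\label{l:count}
If $p$ is admissible, then $\nu_k(A)\leq\nu_{pk}(A)<\infty$. The first inequality is strict in each of the following cases:
\begin{enumerate}
\item $k\,\partial\Gamma_1\not\subset m\Gamma_4$;
\item $m=0$, and $k\,\partial a$ has order exactly $p$ for some $a\in\Gamma_0$.
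\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\Map_*(A,-)$ to \eqref{e:pullback} replaces $G$ by $H$. Both $\alpha_k$ and $\chi^*$ become the identity on restricting to $x=1$. So the Mayer--Vietoris sequence gives $\nu_k(A)=|C_k|\,|E_k|$. Here $C_k$ is the quotient of $\pi_1\Map(S^3\times S^3,H)$ by the images of $\alpha_k$ and $\chi^*$, and $E_k$ is the subgroup of $\pi_0\Map(S^3,H)$ on which these two maps agree.

We begin with $C_k$. Write $\pi_1\Map(S^3,H)=\Gamma_1\oplus\Gamma_4$. The constant maps, the two projections and $\kappa$ give
$$\pi_1\Map(S^3\times S^3,H)=\Gamma_1\oplus\Gamma_4\oplus\Gamma_4\oplus\Gamma_7.$$
In these coordinates
$$\alpha_k(a,b)=(a,k\,\partial a,b,k\,\partial b),\qquad\chi^*(a,b)=(a,mb,b,\psi b)$$
for some homomorphism $\psi$. Lemma \ref{l:power} with $u=-1$ gives $\psi b=-\psi b$, so $\psi=0$ if $p$ is odd. If $p=2$, then $\chi$ is $2$-locally the projection $y$, and again $\psi=0$. Thus
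\begin{equation}\label{e:coker}
C_k=\mathrm{coker}\big(\Gamma_1\oplus\Gamma_4\to\Gamma_4\oplus\Gamma_7,\ (a,b)\mapsto(k\,\partial a-mb,\ k\,\partial b)\big).
\end{equation}
Projecting to the first summand, we obtain
$$|C_k|=|\Gamma_4/(k\,\partial\Gamma_1+m\Gamma_4)|\cdot|\Gamma_7/I_k|,\qquad I_k=\{k\,\partial b: mb\in k\,\partial\Gamma_1\}.$$
We have $pk\,\partial\Gamma_1\subset k\,\partial\Gamma_1$ and $I_{pk}\subset I_k$. So $|C_k|\leq|C_{pk}|$. In case (1) the image of $k\,\partial\Gamma_1$ in $\Gamma_4/m\Gamma_4$ is a nonzero finite $p$-group. Multiplication by $p$ makes it smaller, so $|C_k|<|C_{pk}|$.

Now consider $E_k\subset\Gamma_3\rtimes\Gamma_0$. We have $|E_k|=|K_k|\,|L_k|$, where $K_k=E_k\cap\Gamma_3$ and $L_k$ is the image of $E_k$ in $\Gamma_0$. By Lemma \ref{l:power}, precomposition with the $p$-th power map sends $E_k$ into $E_{pk}$. It induces the identity on $\Gamma_0$, so $L_k\subset L_{pk}$.

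If $b\in K_k$, restriction to $y=1$ shows that $mb=0$. Let $b$ be any element of $\Gamma_3$ with $mb=0$. In the group $[S^3\times S^3,H]$, in which $\kappa^*$ embeds $\Gamma_6$ centrally, we have
$$\alpha_k(b)=\kappa^*(k\,\partial b)\cdot b(y),\qquad b\circ\chi=\kappa^*(e)\cdot b(y)$$
for some $e\in\Gamma_6$. Precomposing the second equation with $(-1)\times(-1)$ gives $\kappa^*(e)\cdot b(y)^{-1}$. By Lemma \ref{l:power} this equals $(b\circ\chi)^{-1}$, so $2e=0$. Thus $e=0$ if $p$ is odd. If $p=2$, then $e=0$ because $\chi\simeq y$. Hence
$$K_k=\{b\in\Gamma_3: mb=0,\ k\,\partial b=0\}\subset K_{pk},$$
and $|E_k|\leq|E_{pk}|$.

Finally let $m=0$. Restriction to $y=1$ shows that $k\,\partial a=0$ for every $a\in L_k$. Conversely, if $k\,\partial a=0$, then the constant map with value $a$ lies in $E_k$. So in case (2) we have $L_k\neq L_{pk}$.
\end{proof}

\begin{lemma}\label{l:witness}
For any $G$ and $p$, if $v_p(k)<v_p(N_G)$, there are a test complex $A$ and $a\in[A,G]$ such that $k\,\partial a$ has order exactly $p$.
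\end{lemma}

\begin{proof}
Let $F_s\to G$ be the homotopy fibre of the $p^s$-th power map of $G$. As $G$ is $2$-connected, $F_s$ is simply connected. Its homotopy groups, and hence its reduced homology groups, are finite $p$-groups. The homotopy colimit $F$ of the $F_s$ is the fibre of $G\to G[1/p]$. So $F\to G$ is a mod $p$ homology equivalence.

Let $Y$ be the $p$-completion of $\Omega_0^3G$. The group $[G,Y]$ is the $p$-completion of the finitely generated abelian group $[S^3\wedge G,G]$. So $k\langle\epsilon,1_G\rangle$ is nonzero in $[G,Y]\cong[F,Y]$. A map to the $p$-completion of a nilpotent space of finite type is null if it is null on all finite subcomplexes \cite{Su}. Hence our map is essential on a finite subcomplex of some $F_s$.

Take a homology decomposition $*=A_1\subset A_2\subset\cdots$ of this $F_s$. Each $A_j$ is a test complex, obtained from $A_{j-1}$ by attaching a cone. Choose the least $j$ for which the map $a:A_j\to G$ has $k\,\partial a\neq0$, and put $A=A_j$. Then $k\,\partial a$ factors through $S^3\wedge(A/A_{j-1})$. The reduced diagonal $A\to A\wedge(A/A_{j-1})$ is null, because of the coaction $A\to A\vee(A/A_{j-1})$. So conjugation by $a$ fixes $k\,\partial a$. By \eqref{e:crossed}, $k\,\partial(a^i)=ik\,\partial a$ for all $i\geq1$. As $k\,\partial a$ is a nonzero element of a $p$-group, a suitable power of $a$ has the required property.
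\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:if} gives the ``if'' part. It also reduces the converse to distinguishing $k=p^v$ from $k'=p^{v'}$, where $v<v'\leq v_p(m,N_G)$.

If $m=0$, Lemma \ref{l:witness} gives a test complex $A$ satisfying condition (2) of Lemma \ref{l:count}. If $m\neq0$, then $p$ is odd and $G$ is classical, so $v_p(N_G)=v_p(d_G)$ by Theorem \ref{t:order}. Lemma \ref{l:lower} then gives a test complex satisfying condition (1). In either case
$$\nu_k(A)<\nu_{pk}(A)\leq\nu_{k'}(A),$$
so the two gauge groups are not $p$-locally homotopy equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:split}]
For $p\geq5$ we have $\Sigma M_{l,m}\simeq_{(p)}P^5(m)\vee S^8$ \cite[Propositions 3.2 and 3.3]{MS}. So the stated product is $p$-locally equivalent to $\G^0(M_{l,m})\cong G\times\Map_*(M_{l,m},G)$. Now apply Proposition \ref{p:if} and Theorem \ref{t:main} with $k'=0$.
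\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sphere}]
The space $\G^k(S^4)$ is the homotopy fibre of the adjoint $G\to\Omega^3_0G$ of $k\langle\epsilon,1_G\rangle$. If $v_p(k,N_G)=v_p(k',N_G)$, the maps for $k$ and $k'$ differ $p$-locally by a power map of $\Omega_0^3G$ that is an equivalence. So their fibres are equivalent \cite[Lemma 3.1]{Th1}. For the converse, note that $\G^k(S^3\times S^4)=\Map(S^3,\G^k(S^4))$. Every prime is admissible for $M_{0,0}=S^3\times S^4$, so Theorem \ref{t:main} applies.
\end{proof}

\begin{remark}\label{r:five}
The factor $\Omega^7G$ of Corollary \ref{c:split} need not split off for other values of $k$, even after looping. Take $G=SU(4)$, $m=5$ and $k=1$, and localise at $5$. The derivation of \eqref{e:coker} applies to $A=S^3$. The map $\partial:\pi_7(G)\to\pi_{10}(G)$ is a surjection $\Z_{(5)}\to\Z/5$ \cite{Bo}, and $\pi_4(G)=0$. So $C_1\cong\Z/25$. The group $E_1\subset\pi_6(G)\oplus\pi_3(G)$ is torsion-free. Hence the torsion subgroup of $\pi_3(\G^1(M_{l,5}))$ is $\Z/25$. The splitting in \cite[Theorem 1.3(2)]{MS} would make $\pi_{10}(G)\cong\Z/5$ a direct summand of it.
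\end{remark}

\begin{thebibliography}{HKST}
\bibitem[Bo]{Bo} R. Bott, \emph{A note on the Samelson product in the classical groups}, Comment. Math. Helv. \textbf{34} (1960), 249--256.
\bibitem[Cr]{Cr} M. C. Crabb, \emph{$\Z/2$-homotopy theory}, London Math. Soc. Lecture Note Ser. 44, Cambridge University Press, 1980.
\bibitem[CS]{CS} M. C. Crabb and W. A. Sutherland, \emph{Counting homotopy types of gauge groups}, Proc. London Math. Soc. \textbf{81} (2000), 747--768.
\bibitem[CT]{CT} T. Cutler and S. Theriault, \emph{The homotopy types of $SU(4)$-gauge groups}, arXiv:1909.04643.
\bibitem[HK]{HK} H. Hamanaka and A. Kono, \emph{Unstable $K^1$-group and homotopy type of certain gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{136} (2006), 149--155.
\bibitem[Ha]{Ha} B. Harris, \emph{On the homotopy groups of the classical groups}, Ann. of Math. \textbf{74} (1961), 407--413.
\bibitem[HKST]{HKST} S. Hasui, D. Kishimoto, T. So and S. Theriault, \emph{Odd primary homotopy types of the gauge groups of exceptional Lie groups}, arXiv:1803.10401.
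\bibitem[Ja]{Ja} I. M. James, \emph{The topology of Stiefel manifolds}, London Math. Soc. Lecture Note Ser. 24, Cambridge University Press, 1976.
\bibitem[Ka]{Ka} M. Kameko, \emph{The $2$-local homotopy types of $G_2$-gauge groups}, arXiv:2512.06696.
\bibitem[KK]{KK} D. Kishimoto and A. Kono, \emph{On the homotopy types of $Sp(n)$ gauge groups}, Algebr. Geom. Topol. \textbf{19} (2019), 491--502.
\bibitem[KKT]{KKT} D. Kishimoto, A. Kono and M. Tsutaya, \emph{On $p$-local homotopy types of gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{144} (2014), 149--160.
\bibitem[Ko]{Ko} A. Kono, \emph{A note on the homotopy type of certain gauge groups}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{117} (1991), 295--297.
\bibitem[Lu]{Lu} A. T. Lundell, \emph{A Bott map for non-stable homotopy of the unitary group}, Topology \textbf{8} (1969), 209--217.
\bibitem[MS]{MS} I. Membrillo-Solis, \emph{Homotopy types of gauge groups related to $S^3$-bundles over $S^4$}, arXiv:1707.07022.
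\bibitem[Su]{Su} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.
\bibitem[Th1]{Th1} S. Theriault, \emph{The homotopy types of $Sp(2)$-gauge groups}, Kyoto J. Math. \textbf{50} (2010), 591--605.
\bibitem[Th2]{Th2} S. Theriault, \emph{The homotopy types of $SU(5)$-gauge groups}, Osaka J. Math. \textbf{52} (2015), 15--29.
\bibitem[Th3]{Th3} S. Theriault, \emph{Odd primary homotopy types of $SU(n)$-gauge groups}, Algebr. Geom. Topol. \textbf{17} (2017), 1131--1150.
\bibitem[To]{To} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.
\end{thebibliography}
\end{document}
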